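\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}
\newtheorem{problem}{Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Optimal regularity of the $p$-Bergman kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $0<p<\infty$ we determine how differentiable the $p$-Bergman kernel $K_p$ of a bounded domain must be. For $1<p<\infty$ it is twice differentiable at every point, with an explicit Hessian, but it need not be $C^2$ unless $p=2$. For $p=1$ it need not be twice differentiable. For $0<p<1$ it need not be differentiable, and the minimizer defining it need not be unique, even on a smooth strongly pseudoconvex domain. On hyperconvex domains and on planar domains, $K_p$ is $C^2$ for $1<p\le2$.
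\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\C^n$ be a bounded domain, and let $A^p(\Omega)$, $0<p<\infty$, be the space of holomorphic functions with $\|f\|_p^p=\int_\Omega|f|^p<\infty$. Following Chen and Zhang \cite{CZ}, put
\begin{equation}\label{eq:min}
m_p(z)=\inf\{\|f\|_p:f\in A^p(\Omega),\ f(z)=1\},\qquad K_p(z)=m_p(z)^{-p}.
\end{equation}
We take the following facts from \cite{CZ}. The infimum is attained, and the $p$-Bergman kernel $K_p$ is locally Lipschitz. For $p\ge1$ the minimizer $m_p(\cdot,z)$ is unique, it depends continuously on $z$ in the topology of locally uniform convergence, and
\begin{equation}\label{eq:EL}
\int_\Omega|m_p(\cdot,z)|^{p-2}\,\overline{m_p(\cdot,z)}\,h=0\qquad\text{if }h\in A^p(\Omega),\ h(z)=0.
\end{equation}
The off-diagonal kernel is $K_p(\cdot,z)=K_p(z)m_p(\cdot,z)$.

Chen and Xiong \cite{CX1} proved that $K_p\in C^{1,1/2}$ for $1<p<\infty$ and asked for the optimal regularity. After an improvement by Li \cite{Li}, they obtained $K_p\in C^{1,1}_{\rm loc}$ for $1\le p<\infty$ in \cite{CX2}, so that second derivatives exist almost everywhere. In the other direction, $K_p$ need not be real-analytic for large even $p$ \cite{CZ}. To our knowledge these are the best earlier results. This paper closes the gap between them.

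For $1<p<\infty$ and $a,b\in\C$, $a\ne0$, set
\[
q(a,b)=|a|^{p-2}|b|^2+(p-2)|a|^{p-4}(\re\bar ab)^2,\qquad
Q_z(h)=K_p(z)\int_\Omega q(m_p(\cdot,z),h).
\]
For $X\in\C^n$ write $Xh=\sum X_j\,\partial h/\partial z_j$, and define
\[
\Lambda_p(z;X)=\sup\left\{(\re Xh(z))^2:h\in A^p(\Omega),\ h(z)=0,\ Q_z(h)\le1\right\}.
\]
We call a function \emph{twice differentiable} at $z$ if its gradient exists near $z$ and is differentiable at $z$.

\begin{theorem}\label{th:twice}
Let $\Omega$ be a bounded domain and $1<p<\infty$. Then $K_p$ is twice differentiable at every $z\in\Omega$. Moreover, $\Lambda_p(z;\cdot)$ is a real quadratic form and
\begin{equation}\label{eq:Taylor}
\log K_p(z+X)=\log K_p(z)+p\log|m_p(z+X,z)|+\frac p2\Lambda_p(z;X)+o(|X|^2).
\end{equation}
For each $\zeta\in\Omega$, the function $z\mapsto K_p(\zeta,z)$ is differentiable everywhere.
\end{theorem}

\begin{remark}
The generalized Levi form used in \cite{CZ,CX1} is therefore a classical one at every point:
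$i\partial\bar\partial\log K_p(z;X)=\frac p4\left(\Lambda_p(z;X)+\Lambda_p(z;iX)\right)$.
\end{remark}

The next theorem shows that one cannot go further, for any $p\ne2$.

\begin{theorem}\label{th:sharp}
For each $p\neq2$ there is a bounded domain $\Omega\subset\C^2$ with the following property.
\begin{enumerate}
\item If $0<p<1$, then $\Omega$ is smooth and strongly pseudoconvex, and at some point \eqref{eq:min} has two distinct minimizers and $K_p$ is not differentiable.
\item If $p=1$, then at some point $K_1$ has no second order Taylor expansion.
\item If $1<p<2$, then $K_p\notin C^2(\Omega)$.
\item If $2<p<\infty$, then $\Omega$ is pseudoconvex and $K_p\notin C^2(\Omega)$.
\end{enumerate}
\end{theorem}

Taking the product with a polydisc gives the same failure of regularity in every dimension $n\ge2$. For bounded domains in such dimensions the answer to the question of \cite{CX1} is thus as follows.
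\begin{center}
\begin{tabular}{l|l|l}
 & $K_p$ is always & $K_p$ need not be\\ \hline
$0<p<1$ & locally Lipschitz \cite{CZ} & differentiable\\
$p=1$ & $C^{1,1}_{\rm loc}$ \cite{CX2} & twice differentiable\\
$1<p<\infty$, $p\ne2$ & $C^{1,1}_{\rm loc}$ \cite{CX2} and twice differentiable & $C^2$\\
$p=2$ & real-analytic &
\end{tabular}
\end{center}
Part (1) also settles the uniqueness problem for minimizers when $0<p<1$, which is recorded as open by Chen and Yang \cite{CY}.

For $1<p\le 2$, a mild convexity assumption makes the Hessian continuous. Call a bounded pseudoconvex domain \emph{almost hyperconvex} if it carries a negative continuous plurisubharmonic (psh) function $\rho$ which tends to $0$ at every boundary point outside a pluripolar set. Hyperconvex domains qualify. So does every bounded planar domain: take $\rho=\max\{G,-1\}$ for a Green function $G$, and recall that the irregular boundary points form a polar set \cite{Ra}.

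\begin{theorem}\label{th:C2}
If $\Omega$ is almost hyperconvex and $1<p\le2$, then $K_p\in C^2(\Omega)$.
\end{theorem}

The domain in Theorem \ref{th:sharp}(4) is almost hyperconvex, so the bound $p\le2$ is sharp. Two questions on special classes of domains are not answered here.

\begin{problem}
Is $K_p\in C^2$ on every bounded pseudoconvex domain when $1\le p<2$?
\end{problem}

\begin{problem}
Is $K_p\in C^2$ on every bounded planar domain when $p>2$?
\end{problem}

The proof of Theorem \ref{th:twice} computes a second epi-derivative of an integral functional, in the sense of convex analysis (compare \cite{Do,No}). The proof of Theorem \ref{th:C2} uses cut-off functions and the Donnelly--Fefferman estimate, as in \cite[\S9]{CX1}; a related continuity theorem for weighted Bergman kernels is in \cite{Ch}. The examples are Hartogs domains, reduced to weighted planar problems as in \cite{Lig}. The last one exploits the difference between $L^p$- and $L^2$-removable singularities, which was used for other purposes in \cite[\S4]{CX1}.

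\section{Second derivatives of $K_p(z)$}

\subsection{Proof of Theorem \ref{th:twice}}
Fix $1<p<\infty$ and $z\in\Omega$, and write $f=m_p(\cdot,z)$. Clearly
\begin{equation}\label{eq:q}
\min\{1,p-1\}\,|a|^{p-2}|b|^2\le q(a,b)\le\max\{1,p-1\}\,|a|^{p-2}|b|^2 .
\end{equation}
Put $R(a,b)=|a+b|^p-|a|^p-p\re(|a|^{p-2}\bar ab)$. By Taylor's formula, $t^{-2}R(a,tb)\to\frac p2q(a,b)$ as $t\to0$ when $a\ne0$, uniformly for bounded $b$. Also
\begin{equation}\label{eq:R}
R(a,b)\asymp(|a|+|b|)^{p-2}|b|^2 .
\end{equation}
To see this, normalize $|a|+|b|=1$. Use Taylor's formula for $|b|\le1/3$, and strict convexity and compactness for $|b|\ge1/3$. For $h\in A^p(\Omega)$ with $h(z)=0$, \eqref{eq:EL} gives
\[
J(h):=K_p(z)\|f+h\|_p^p-1=K_p(z)\int_\Omega R(f,h).
\]
When $p\le2$ we shall use H\"older's inequality in the form
\begin{equation}\label{eq:Holder}
\|h\|_p^2\le\|g\|_p^{2-p}\int_\Omega|g|^{p-2}|h|^2 .
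\end{equation}

Let $\mathcal D_z=\{h\in A^p(\Omega):h(z)=0,\ Q_z(h)<\infty\}$, and let $\mathcal H_z$ be its closure in $L^2(\Omega,|f|^{p-2})$. The norm of this space controls holomorphic functions locally uniformly. For $p\le2$ this is clear. For $p>2$ we argue as in \cite{Li,CX2}: given $B\Subset\Omega$, choose $c>0$ with $\int_B|f|^{-c}<\infty$, and apply the mean-value inequality after
\[
\int_B|h|^s\le\Big(\int_B|f|^{p-2}|h|^2\Big)^{s/2}\Big(\int_B|f|^{-c}\Big)^{1-s/2},\qquad s=\frac{2c}{p-2+c}.
\]
Thus $\mathcal H_z$ consists of holomorphic functions vanishing at $z$. By \eqref{eq:q} it is a real Hilbert space with squared norm $Q_z$. Let $h_X\in\mathcal H_z$ represent the functional $h\mapsto\re Xh(z)$. Then $h_X$ is real-linear in $X$, $\Lambda_p(z;X)=Q_z(h_X)$, and
\begin{equation}\label{eq:square}
2\re Xh(z)-Q_z(h)=\Lambda_p(z;X)-Q_z(h-h_X),\qquad h\in\mathcal H_z .
\end{equation}

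\begin{lemma}\label{lm:epi}
\begin{enumerate}
\item If $h\in\mathcal D_z$, then $t^{-2}J(th)\to\frac p2Q_z(h)$ as $t\to0+$.
\item Let $t_k\to0+$ and $h_k\in A^p(\Omega)$, with $h_k(z)=0$ and $J(t_kh_k)=O(t_k^2)$. Then, along a subsequence, $h_k$ converges locally uniformly to some $h\in\mathcal H_z$, and $\frac p2Q_z(h)\le\liminf t_k^{-2}J(t_kh_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $t\le1$, \eqref{eq:R} bounds $t^{-2}R(f,th)$ by $C|f|^{p-2}|h|^2$ if $p\le2$, and by $C(|f|+|h|)^p$ if $p>2$. Apply dominated convergence.

(2) By \eqref{eq:R}, the integrals $\int(|f|+t_k|h_k|)^{p-2}|h_k|^2$ are bounded. If $p\ge2$, then $(h_k)$ is bounded in $\mathcal H_z$, and a subsequence converges weakly and locally uniformly to some $h\in\mathcal H_z$. If $p<2$, note that $\|f+t_kh_k\|_p$ is bounded. Then \eqref{eq:Holder} with $g=|f|+t_k|h_k|$ bounds $\|h_k\|_p$, and a subsequence converges locally uniformly to some $h\in A^p(\Omega)$. In both cases Fatou's lemma gives the inequality. For $p<2$ the inequality also shows that $h\in\mathcal D_z$.
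\end{proof}

For small $X$ put
\begin{equation}\label{eq:E}
E(X)=\log K_p(z+X)-\log K_p(z)-p\log|f(z+X)|.
\end{equation}
For every $h\in A^p(\Omega)$ with $h(z)=0$, the definition of $K_p$ gives
\begin{equation}\label{eq:test}
E(X)\ge p\log\Big|1+\frac{h(z+X)}{f(z+X)}\Big|-\log(1+J(h)).
\end{equation}
Equality holds when $f+h$ is the function $g_X:=m_p(\cdot,z+X)/m_p(z,z+X)$. Taking $h=0$ shows that $E\ge0$.

Let $X_k=t_kY_k$, where $t_k\to0+$, $|Y_k|=1$ and $Y_k\to Y$. Insert $t_kh$ with $h\in\mathcal D_z$ into \eqref{eq:test}. Lemma \ref{lm:epi}(1), \eqref{eq:square} and the density of $\mathcal D_z$ give
\begin{equation}\label{eq:liminf}
\liminf t_k^{-2}E(X_k)\ge\tfrac p2\Lambda_p(z;Y).
\end{equation}

For the upper bound write $g_{X_k}=f+t_kh_k$. Then $h_k(z)=0$, and $t_kh_k\to0$ locally uniformly. Fix a ball $B\Subset\Omega$ centred at $z$ on which $1/2\le|f|\le2$, and put $M_k=\|h_k\|_{L^2(B)}$. By \eqref{eq:R}, $J(t_kh_k)\ge ct_k^2M_k^2$ for large $k$. On the other hand, Cauchy's estimates give $|h_k(z+X_k)|\le Ct_kM_k$. So the equality case of \eqref{eq:test}, together with $E\ge0$, yields $J(t_kh_k)\le Ct_k^2M_k$. Hence $M_k$ is bounded and Lemma \ref{lm:epi}(2) applies. Along a subsequence $h_k\to h\in\mathcal H_z$, and
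\[
\limsup t_k^{-2}E(X_k)\le p\re Yh(z)-\tfrac p2Q_z(h)=\tfrac p2\left(\Lambda_p(z;Y)-Q_z(h-h_Y)\right).
\]
Comparison with \eqref{eq:liminf} forces $h=h_Y$. As the sequence $X_k$ was arbitrary, we obtain \eqref{eq:Taylor} and
\begin{equation}\label{eq:gX}
g_X=f+h_X+o(|X|)\quad\text{locally uniformly on }\Omega .
\end{equation}

By \eqref{eq:Taylor}, $\log K_p$ is differentiable at $z$ and $\partial_j\log K_p(z)=\frac p2\partial_jf(z)$, where $\partial_j=\partial/\partial z_j$. The same holds at every point of $\Omega$, so
\[
\partial_j\log K_p(z+X)=\frac p2\,\frac{(\partial_jg_X)(z+X)}{g_X(z+X)},\qquad
K_p(\cdot,z+X)=\frac{K_p(z+X)}{g_X(z+X)}\,g_X .
\]
By \eqref{eq:gX} and Cauchy's estimates, both expressions are differentiable at $X=0$. \qed

\medskip
The Hessian of $\log|m_p(\cdot,z)|$ at $z$ depends continuously on $z$. Hence \eqref{eq:Taylor} has the following consequence.

\begin{corollary}\label{cor:crit}
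Let $1<p<\infty$. Then $K_p\in C^2(\Omega)$ if and only if $\Lambda_p(\cdot;X)$ is continuous for every $X$.
\end{corollary}

\subsection{Proof of Theorem \ref{th:C2}}
We need the following form of the Donnelly--Fefferman estimate.

\begin{theorem}[\cite{DF}; see \cite{Bl} for non-smooth weights]\label{th:DF}
Let $\Omega$ be pseudoconvex, and let $\varphi$, $\psi$ and $-e^{-\psi}$ be psh on $\Omega$. Let $\alpha$ be a $\bar\partial$-closed $(0,1)$-form in $L^2_{\rm loc}$ with $i\bar\alpha\wedge\alpha\le H\,i\partial\bar\partial\psi$, where $H\ge0$ is locally bounded. Then $\bar\partial u=\alpha$ has a solution with $\int_\Omega|u|^2e^{-\varphi}\le C\int_\Omega He^{-\varphi}$, where $C$ is an absolute constant.
\end{theorem}

Let $z_j\to z$, and put $f_j=m_p(\cdot,z_j)$ and $f=m_p(\cdot,z)$. By Corollary \ref{cor:crit} we must show that $\Lambda_p(z_j;X)\to\Lambda_p(z;X)$.

\emph{Step 1: upper semicontinuity.} If $h_j\in\mathcal D_{z_j}$ and $Q_{z_j}(h_j)\le1$, then $\|h_j\|_p$ is bounded by \eqref{eq:Holder}. By Fatou's lemma, every limit $h$ of a subsequence lies in $\mathcal D_z$ and has $Q_z(h)\le1$. So $\limsup\Lambda_p(z_j;X)\le\Lambda_p(z;X)$.

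\emph{Step 2: cut-off functions.} Let $\rho$ and the pluripolar set $P\subset\partial\Omega$ be as in the definition of almost hyperconvexity. By Josefson's theorem \cite{Jo} there is a psh function $v\not\equiv-\infty$ on $\C^n$ which equals $-\infty$ on $P\cup f^{-1}(0)$. We may assume that $v<-1$ near $\overline\Omega$.

Let $T_k$ be the closure of $\{\rho\le-1/k\}$ in $\C^n$. On the compact set $T_k\cap(\partial\Omega\cup f^{-1}(0))$ we have $v=-\infty$. By Dini's theorem, some mollification $v_k\ge v$ of $v$ is less than $-3k$ on this set and negative on $\overline\Omega$. Hence $T_k':=T_k\cap\{v_k\ge-2k\}$ is a compact subset of $\Omega\setminus f^{-1}(0)$.

Fix a smooth $\theta:\mathbb R\to[0,1]$ with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$. Put
\[
\chi_k=\theta(-k\rho)\,\big(1-\theta(-v_k/k)\big),\qquad \psi_k=-\tfrac12\log(-\rho)-\tfrac12\log(-v_k).
\]
Then $\chi_k\in W^{1,2}_{\rm loc}$ is supported in $T_k'$, and $d\chi_k$ vanishes outside
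\[
S_k=T_k'\cap\big(\{\rho\ge-2/k\}\cup\{v_k\le-k\}\big).
\]
At every point of $\Omega$ where $v>-\infty$ we have $\chi_k=1$ and $\mathbf 1_{S_k}=0$ for large $k$. The functions $\psi_k$ and $-e^{-\psi_k}=-\sqrt{\rho v_k}$ are psh, and
\[
i\partial\chi_k\wedge\bar\partial\chi_k\le C\,\mathbf 1_{S_k}\Big(\frac{i\partial\rho\wedge\bar\partial\rho}{\rho^2}+\frac{i\partial v_k\wedge\bar\partial v_k}{v_k^2}\Big)\le2C\,\mathbf 1_{S_k}\,i\partial\bar\partial\psi_k
\]
with $C$ independent of $k$.

\emph{Step 3: lower semicontinuity.} Fix $h\in\mathcal D_z$. Since $p\le2$, the weight $\varphi=(2-p)\log|f_j|$ is psh. Theorem \ref{th:DF} gives $u_{jk}$ with
\[
\bar\partial u_{jk}=h\,\bar\partial\chi_k,\qquad \int_\Omega|u_{jk}|^2|f_j|^{p-2}\le C\int_{S_k}|h|^2|f_j|^{p-2}.
\]
Let $j\to\infty$ with $k$ fixed. The last integral tends to $\int_{S_k}|h|^2|f|^{p-2}$, and this is small for large $k$. Also $Q_{z_j}(\chi_kh)\to Q_z(\chi_kh)\le Q_z(h)$.

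Therefore, if $k=k(j)\to\infty$ slowly enough, the holomorphic functions $h_j=\chi_kh-u_{jk}$ satisfy $\limsup Q_{z_j}(h_j)\le Q_z(h)$. They tend to $h$ in $L^2_{\rm loc}$, hence locally uniformly, and they lie in $A^p(\Omega)$ by \eqref{eq:Holder}. Since $h_j(z_j)\to0$ and $Q_{z_j}(f_j)=p-1$, the functions $h_j-h_j(z_j)f_j\in\mathcal D_{z_j}$ have the same properties. It follows that $\liminf\Lambda_p(z_j;X)\ge\Lambda_p(z;X)$. \qed

\section{A family of Hartogs domains}

From now on the constants $c,C>0$, and those implicit in $\asymp$ and $O(\cdot)$, depend only on $p$.

\subsection{Reduction to one variable}
Let $V$ be a bounded, positive, lower semicontinuous function on a bounded domain $D\subset\C$. Put
\[
\Omega_V=\{(\zeta,w)\in D\times\C:\pi|w|^2<V(\zeta)\}.
\]
By the mean-value inequality, $\int_{\Omega_V}|h|^p\ge\int_D|h(\cdot,0)|^pV$, with equality if $h$ does not depend on $w$. So at $z=(x,0)$,
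\[
m_p(z)^p=\min\Big\{\int_D|g|^pV:g\in\mathcal O(D),\ g(x)=1\Big\}.
\]
Every minimizer on $\Omega_V$ restricts to a minimizer of this problem. For $p\ge1$, uniqueness shows that $f=m_p(\cdot,z)$ does not depend on $w$.

Let $p>1$. If $h\in A^p(\Omega_V)$, then each term of its Taylor expansion in $w$ lies in $A^p(\Omega_V)$, being an average of rotations of $h$. These terms are orthogonal in $L^2(\Omega_V,|f|^{p-2})$. So \eqref{eq:q} gives
\begin{align}
\Lambda_p(z;(1,0))&\asymp m_p(z)^p\sup\Big\{\frac{|g'(x)|^2}{\int_D|f|^{p-2}|g|^2V}:\ g(x)=0,\ \int_D|g|^pV<\infty\Big\},\label{eq:mode0}\\
\Lambda_p(z;(0,1))&\asymp m_p(z)^p\sup\Big\{\frac{|g(x)|^2}{\int_D|f|^{p-2}|g|^2V^2}:\ \int_D|g|^pV^{1+p/2}<\infty\Big\},\label{eq:mode1}
\end{align}
where $g\in\mathcal O(D)\setminus\{0\}$.

\subsection{Weights with almost linear minimizers}
Put $\tau=2+p/2$ if $p<2$, and $\tau=3$ if $p>2$. Thus $2<\tau<2+p$. For a large parameter $L$, define on $\D_L=\{|\zeta|<L\}$
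\[
W_0(\zeta)=\kappa\max\{|\zeta|,\eta\}^{-\tau},\quad\text{where}\quad
\kappa=\frac{p+2-\tau}{2\pi}L^{\tau-2-p},\quad \frac{\pi\tau}{\tau-2}\,\kappa\,\eta^{2-\tau}=1 .
\]
Both $\kappa$ and $\eta$ tend to $0$ as $L\to\infty$. The constants are chosen so that $W_0$ and $|\zeta|^pW_0$ have total mass $1+o(1)$. The first mass concentrates at $0$, and the second escapes to infinity. On any region where $|\zeta|\asymp L$ we have $W_0\asymp L^{-2-p}$.

Let $U=\{|\zeta+1|<1/4\}$. We consider weights $W$ on $\D_L$, depending only on $p$ and $L$, such that
\begin{equation}\label{eq:adm}
W>0\text{ a.e.},\quad W(\bar\zeta)=W(\zeta),\quad W=W_0\text{ outside }U,\quad\lim_{L\to\infty}\int_UW=0 .
\end{equation}
For $F\in\mathcal O(\D_L)$ put $N(F)=\int_{\D_L}|F|^pW$. For $x\in I:=[1/2,2]$, let $F_x$ denote a minimizer of $N$ subject to $F(x)=1$.

\begin{lemma}\label{lm:linear}
\begin{enumerate}
\item For large $L$ and all $F\in\mathcal O(\D_L)$,
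\[
|F(0)|+\sup_{|\zeta|\le L/4}\big(|F'|+L|F''|\big)\le CN(F)^{1/p}.
\]
In particular, $N(F_x)\asymp1$.
\item Let $L\to\infty$ along a sequence, and let $x_L\to x$ in $I$. Then a subsequence of $F_{x_L}$ converges locally uniformly on $\C$ to $\alpha+\beta\zeta$, where $(\alpha,\beta)$ minimizes $|\alpha|^p+|\beta|^p$ subject to $\alpha+\beta x=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The mean-value inequality gives $|F|\le CL\,N(F)^{1/p}$ on $|\zeta|=3L/4$, and Cauchy's estimates then bound $F'$ and $F''$. It also gives
\begin{equation}\label{eq:atom}
\int_{|\zeta|<1/2}|F|^pW\ge|F(0)|^p\int_{|\zeta|<1/2}W_0=(1-o(1))|F(0)|^p .
\end{equation}
Finally, $N(F_x)\le N(1)\le2$, and $1=|F_x(x)|\le CN(F_x)^{1/p}$.

(2) By (1), a subsequence converges to an affine function $\alpha+\beta\zeta$ with $\alpha+\beta x=1$. Put $G_L(\xi)=F_{x_L}(L\xi)/L$. Then
\[
\int_{2<|\zeta|<L}|F_{x_L}|^pW=\frac{p+2-\tau}{2\pi}\int_{2/L<|\xi|<1}|G_L|^p|\xi|^{-\tau}.
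\]
So a further subsequence of $G_L$ converges on the unit disc to some $G$, with $G(0)=0$ and $G'(0)=\beta$. By Fatou's lemma and the mean-value inequality for $|G(\xi)/\xi|^p$, the lower limit of the right side is at least $|\beta|^p$. With \eqref{eq:atom} this gives $\liminf N(F_{x_L})\ge|\alpha|^p+|\beta|^p$.

Conversely, $N(\alpha'+\beta'\zeta)\to|\alpha'|^p+|\beta'|^p$ for any fixed $\alpha',\beta'$, by the behaviour of the two masses described above. If $\alpha'+\beta'x=1$, then $(\alpha'+\beta'\zeta)/(\alpha'+\beta'x_L)$ is a competitor for $F_{x_L}$. Hence $(\alpha,\beta)$ is minimizing.
\end{proof}

The limit problem is elementary. For $p>1$ its solution has $\alpha,\beta>0$ and $\beta/\alpha=x^{1/(p-1)}$. For $p\le1$ the solution is $(1,0)$ if $x<1$, and $(0,1/x)$ if $x>1$. For $p<1$ and $x=1$, these two are the only solutions.

Put $a_j=-1+4^{-j}$ for $j\ge2$.

\begin{lemma}\label{lm:zero}
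Let $p\ge1$ and let $L$ be large. There are points $x_j\in I$, defined for infinitely many $j$ and converging to some $x_*\in(1/2,2)$, such that
\begin{align}
|F_{x_j}(\zeta)|&\le C|\zeta-a_j|&&\text{for }|\zeta|\le L/4,\label{eq:Fj}\\
|F_{x_*}(\zeta)|&\asymp|\zeta+1|&&\text{for }|\zeta+1|\le\gamma L,\label{eq:Fstar}
\end{align}
where $\gamma\in(0,1/8)$ depends only on $p$.
\end{lemma}

\begin{proof}
The minimizer $F_x$ is unique. For $p>1$ this follows from strict convexity. For $p=1$, the quotient of two minimizers is nonnegative a.e., hence constant. Therefore $F_x$ is real on the real axis. By normal families and Fatou's lemma, it depends continuously on $x$.

Lemma \ref{lm:linear}(2) gives $F_{1/2}(-1)>0>F_2(-1)$ for large $L$. The same inequalities hold at $a_j$ for large $j$, so there is $x_j\in I$ with $F_{x_j}(a_j)=0$. Let $x_*$ be the limit of a subsequence. Then $F_{x_*}(-1)=0$, so $x_*\ne1/2,2$.

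Lemma \ref{lm:linear}(1) now gives \eqref{eq:Fj}. It also gives, for $|\zeta|\le L/4$,
\[
F_{x_*}(\zeta)=(\zeta+1)\big(F_{x_*}'(-1)+O(|\zeta+1|/L)\big).
\]
Taking $\zeta=x_*$ shows that $F_{x_*}'(-1)\asymp1$, and \eqref{eq:Fstar} follows.
\end{proof}

\section{The case $0<p<1$}

\begin{proof}[Proof of Theorem \ref{th:sharp}(1)]
Take $D=\D_L$ and $V=W=W_0$. Since $-\log W_0$ is subharmonic, $\Omega_V$ is pseudoconvex. For a minimizer $g$ at $(x,0)$, $x\in I$, put
\[
s(g)=x\re\frac{\partial g}{\partial\zeta}(x,0).
\]
The limits in Lemma \ref{lm:linear}(2) are $1$ and $\zeta/x$, for which $s=0$ and $s=1$ respectively. So we can fix $L$ so large that all minimizers satisfy
\begin{equation}\label{eq:dich}
s\ne\tfrac12\ \text{ for }x\in I,\qquad s<\tfrac12\ \text{ for }x=\tfrac12,\qquad s>\tfrac12\ \text{ for }x=2 .
\end{equation}

Exhaust $\Omega_V$ by smooth strongly pseudoconvex domains $\Omega_k$. Let $g_k$ be a minimizer for $\Omega_k$ at $(x_k,0)$, where $x_k\to x$. Then $\|g_k\|_{L^p(\Omega_k)}$ is at most the value of $m_p(x_k,0)$ for $\Omega_V$. By Fatou's lemma, a subsequence of $g_k$ converges to a minimizer for $\Omega_V$ at $(x,0)$. Hence \eqref{eq:dich} also holds for $\Omega=\Omega_k$ when $k$ is large.

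On this domain, let $I_-$ and $I_+$ be the sets of $x\in I$ admitting a minimizer with $s\le1/2$ and $s\ge1/2$ respectively. They are nonempty and cover $I$, and by normal families they are closed. So they share a point $x$. By \eqref{eq:dich}, there are two minimizers at $(x,0)$ with different values of $s$.

For each minimizer $g$, the function $\log K_p-p\log|g|$ has a local minimum at $(x,0)$. If $K_p$ were differentiable there, we would get $x\frac{d}{dx}\log K_p(x,0)=p\,s(g)$ for both minimizers, a contradiction.
\end{proof}

\section{The case $1\le p<2$}

\subsection{The domain}
Fix an integer $\nu\ge2/(2-p)$, so that $\nu\ge2$. For $j\ge2$ put
\[
\varepsilon_j=\frac{j\,4^{-j}}L,\qquad r_j=4^{-\nu j},\qquad\Delta_j=\{|\zeta-a_j|<r_j\}.
\]
The discs $\Delta_j$ are disjoint and lie in $U$. The weight
\[
W=W_0+\sum_{j\ge2}\frac{\varepsilon_j}{\pi r_j^2}\mathbf 1_{\Delta_j}
\]
satisfies \eqref{eq:adm}. On $D=\D_L\setminus\{-1\}$, the function $V=|\zeta+1|^{2\nu p}W$ is bounded, positive and lower semicontinuous. Let $\Omega=\Omega_V$.

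Suppose that $g\in\mathcal O(D)$ and $\int_D|g|^pV<\infty$. Then $F=(\zeta+1)^{2\nu}g$ has $\int|F|^pW<\infty$. In particular $F$ is integrable near $-1$, so it has at most a simple pole there. A pole is impossible, since $\sum\varepsilon_j4^{jp}=\infty$. Thus $F\in\mathcal O(\D_L)$, and for $x\in I$,
\begin{equation}\label{eq:transfer}
K_p(x,0)=\frac{(x+1)^{-2\nu p}}{N(F_x)},\qquad m_p\big((\zeta,w),(x,0)\big)=\Big(\frac{x+1}{\zeta+1}\Big)^{2\nu}F_x(\zeta).
\end{equation}
We take $x_j$ and $x_*$ from Lemma \ref{lm:zero}.

\subsection{Proof of Theorem \ref{th:sharp}(3)}
Let $1<p<2$. By \eqref{eq:mode0} and \eqref{eq:transfer}, $\Lambda_p((x,0);(1,0))$ is comparable to
\[
\lambda(x)=\sup\Big\{|H'(x)|^2:H\in\mathcal O(\D_L),\ H(x)=0,\ \int|F_x|^{p-2}|H|^2W\le1\Big\}.
\]
Here we used that every such $H$ has $N(H)\le C$, by H\"older's inequality.

At $x_*$, write $F=F_{x_*}$ and test with $H=F\cdot(\zeta-x_*)/(\zeta+1)$. This function is holomorphic, $H'(x_*)\ge1/3$, and by \eqref{eq:Fstar},
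\[
\int|F|^{p-2}|H|^2W\le CN(F)+C\int_U|\zeta+1|^{p-2}W\le C+C\sum\varepsilon_j4^{j(2-p)}\le C.
\]
Hence $\lambda(x_*)\ge c$.

Now let $H$ be a competitor for $\lambda(x_j)$. By \eqref{eq:Fj}, $|F_{x_j}|\le Cr_j$ on $\Delta_j$. The mean-value inequality on $\Delta_j$ therefore gives $\varepsilon_jr_j^{p-2}|H(a_j)|^2\le C$, where $\varepsilon_jr_j^{p-2}\ge j4^j/L$. Since $H(x_j)=0$, Lemma \ref{lm:linear}(1) gives
\[
H(a_j)=(a_j-x_j)H'(x_j)+O(1/L),
\]
and $|a_j-x_j|\ge1$. Hence $\limsup_j\lambda(x_j)\le C/L^2$.

For large $L$, the function $\Lambda_p(\cdot;(1,0))$ is thus discontinuous at $(x_*,0)$. Corollary \ref{cor:crit} completes the proof. \qed

\subsection{Proof of Theorem \ref{th:sharp}(2)}
Let $p=1$, $x=x_*$ and $F=F_x$. For small real $t$, let $E(t)$ be the quantity \eqref{eq:E} at $z=(x,0)$ with $X=(t,0)$. By \eqref{eq:transfer},
\[
E(t)=\log N(F)-\log N(F_{x+t})-\log|F(x+t)|.
\]
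We have $E\ge0=E(0)$. If $K_1$ had a second order Taylor expansion at $(x,0)$, then $E(t)/t^2$ would converge as $t\to0$. We shall prove that
\begin{equation}\label{eq:sides}
\liminf_{t\to0-}\frac{E(t)}{t^2}\ge c,\qquad\limsup_{t\to0+}\frac{E(t)}{t^2}\le\frac C{L^2},
\end{equation}
which rules this out for large $L$.

Put $R(g)=|1+g|-1-\re g\ge0$. From $(|1+g|+1+\re g)R(g)=(\im g)^2$ one checks that
\[
R(g)\le(\im g)^2\ \text{ if }\re g\ge0,\qquad R(g)\ge\tfrac13(\im g)^2\ \text{ if }|g|\le\tfrac12 .
\]
For all $g$ we have $-1-\re g\le R(g)\le4|g|^2$.

Let $G=F\cdot(1+g)$ be holomorphic on $\D_L$, with $N(G)<\infty$ and $g(x)=0$. The first variation of $N$ at $F$ vanishes, that is, $\int|F|\,g\,W=0$. Hence
\[
J:=\frac{N(G)}{N(F)}-1=\frac1{N(F)}\int|F|\,R(g)\,W,\qquad E(t)\ge\log|1+g(x+t)|-\log(1+J).
\]
Equality holds in the last inequality for $G=F_{x+t}/F_{x+t}(x)$.

\emph{Step 1: $t<0$.} Take $g=s(x-\zeta)/(\zeta+1)$ with $s>0$. On $\Delta_j$ we have $\re g\ge0$ and $|\im g|\le Cs\,r_j4^{2j}\le Cs$. Using \eqref{eq:Fstar}, we get
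\[
J\le Cs^2\sum\varepsilon_j4^{-j}+Cs^2\int|F|\,\Big|\frac{x-\zeta}{\zeta+1}\Big|^2W_0\le Cs^2 .
\]
Also $g(x+t)\ge s|t|/3$. Choosing $s$ to be a small constant multiple of $|t|$ gives $E(t)\ge ct^2$.

\emph{Step 2: $t>0$.} Take $G=F_{x+t}/F_{x+t}(x)$, and let $t\to0$ with $L$ fixed. Then $G\to F$ locally uniformly, and $J\to0$ because $E\ge0$. With $\xi=\zeta+1$, \eqref{eq:Fstar} gives
\[
g=\frac b\xi+\sum_{k\ge0}b_k\xi^k,\qquad0<|\xi|\le\gamma L .
\]
The coefficients are real, $b\to0$, and the power series tends to $0$ uniformly on $|\xi|\le\gamma L$.

On the annulus $A=\{\gamma L/2\le|\xi|\le\gamma L\}$ we have $|F|W\asymp L^{-2}$, and $|g|\le1/2$ for small $t$. Hence $J\ge cL^{-2}\int_A(\im g)^2$. For $\xi=re^{i\theta}$,
\[
\im g=(b_1r-b/r)\sin\theta+\sum_{k\ge2}b_kr^k\sin k\theta .
\]
Parseval's identity, and the linear independence of $r$ and $1/r$ on $[1/2,1]$, give $|b_k|\le C(\gamma L/2)^{-k}\sqrt J$ for $k\ge1$. Since $g(x)=0$, it follows that
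\begin{equation}\label{eq:gt}
g(x+t)\le t\max\{-b,0\}+Ct\sqrt J/L .
\end{equation}

Suppose that $b<0$, and let $j$ be the least index with $4^j|b|\ge8$. On $\Delta_j$ we have $\re(1/\xi)\ge4^j/2$. So, for small $t$,
\[
R(g)\ge-1-\re g\ge4^j|b|/2-2\ge4^j|b|/4\quad\text{on }\Delta_j .
\]
Since $|F|\ge c4^{-j}$ there, we get $J\ge c|b|\varepsilon_j\ge cL^{-1}b^2\log(1/|b|)$. Thus $\max\{-b,0\}=o(\sqrt J)$ as $t\to0$. By \eqref{eq:gt}, for small $t>0$,
\[
E(t)\le g(x+t)-J/2\le Ct\sqrt J/L-J/2\le Ct^2/L^2 .
\]
This proves \eqref{eq:sides}. \qed

\section{The case $2<p<\infty$}

\subsection{The domain}
Here $\tau=3$ and $\kappa\asymp\eta\asymp L^{1-p}$. For $j\ge2$ put
\[
s_j=4^{-j-1},\qquad r_j=s_j\exp\left(-4^{jp}\kappa^{-4}\right).
\]
The discs $\{|\zeta-a_j|<s_j\}$ are disjoint and lie in $\{|\zeta+1|<1/8\}$. Let
\[
D=\D_L\setminus\{-1,a_2,a_3,\dots\},\qquad V=W=W_0\prod_{j\ge2}\min\Big\{1,\frac{|\zeta-a_j|}{r_j}\Big\}^{p-2}.
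\]
Then \eqref{eq:adm} holds, and $-\log W$ is continuous and subharmonic on $D$. So $\Omega=\Omega_W$ is pseudoconvex. It is almost hyperconvex, with $\rho=\max\{\pi|w|^2/W,\,|\zeta|/L\}-1$, because the exceptional boundary points lie on countably many complex lines.

The annuli $A_k=\{\frac38<4^k|\zeta+1|<\frac58\}$, $k\ge2$, miss all the discs above, so $W=W_0$ on them. Let $g\in\mathcal O(D)$ lie in $L^p(\bigcup A_k)$. By H\"older's inequality there are circles $\Gamma_k\subset A_k$, centred at $-1$, with
\begin{equation}\label{eq:circles}
\int_{\Gamma_k}|g|\,|d\zeta|\le C4^k\int_{A_k}|g|\le C4^{-k(1-2/p)}\|g\|_{L^p(A_k)}\to0 .
\end{equation}

Now suppose that $F\in\mathcal O(D)$ and $\int|F|^pW<\infty$. Near $a_j$, the function $|(\zeta-a_j)F|^p|\zeta-a_j|^{-2}$ is integrable. So $(\zeta-a_j)F$ extends holomorphically and vanishes at $a_j$, and $a_j$ is removable for $F$. By \eqref{eq:circles}, the point $-1$ is then removable too. Consequently $m_p(\cdot,(x,0))=F_x$. By \eqref{eq:mode1}, $\Lambda_p((x,0);(0,1))$ is comparable to
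\[
\mu(x)=\sup\frac{|g(x)|^2}{\|g\|_x^2},\qquad\|g\|_x^2=\int_D|F_x|^{p-2}|g|^2W^2,
\]
where $g\in\mathcal O(D)\setminus\{0\}$ and $\int|g|^pW^{1+p/2}<\infty$. Unlike the minimizers, these functions may have poles at the points $a_j$.

\subsection{Proof of Theorem \ref{th:sharp}(4)}
Take $x_j$ and $x_*$ from Lemma \ref{lm:zero}.

\emph{Step 1: a lower bound at $x_j$.} The function $g=\zeta^2/(\zeta-a_j)$ is a competitor, because $(p-2)(1+p/2)-p>-2$. It has $|g(x_j)|\ge c$. By \eqref{eq:Fj}, the region $|\zeta|\le L/4$ contributes to $\|g\|_{x_j}^2$ at most
\[
C\kappa^2\int_{|\zeta|\le L/4}|\zeta-a_j|^{p-4}|\zeta|^4\max\{|\zeta|,\eta\}^{-6}\le C\kappa^2\left(L^{p-4}+\log L\right).
\]
For $|\zeta|>L/4$ we have $|g|^2W\le CL^{-p}$. By H\"older's inequality, this region contributes at most
\[
CL^{-p}N(F_{x_j})^{1-2/p}\Big(\int_{L/4<|\zeta|<L}W\Big)^{2/p}\le CL^{-p-2}\asymp\kappa^2L^{p-4}.
\]
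Hence
\begin{equation}\label{eq:mulow}
\mu(x_j)\ge\frac{c\,\kappa^{-2}}{L^{p-4}+\log L}.
\end{equation}

\emph{Step 2: an upper bound at $x_*$.} Write $F=F_{x_*}$, and let $g$ be a competitor with $\|g\|_{x_*}\le1$. The Laurent decomposition gives $g=g_0+g_1$, where $g_0\in\mathcal O(\D_L)$ and
\[
g_1(\xi)=\frac1{2\pi i}\int_{|\zeta+1|=1/8}\frac{g(\zeta)}{\xi-\zeta}\,d\zeta,\qquad|\xi+1|>1/8 .
\]

We first show that $g_1$ is negligible. On the annulus $B_j=\{r_j<|\zeta-a_j|<s_j\}$, \eqref{eq:Fstar} gives $|F|^{p-2}W^2\ge c\kappa^24^{-j(p-2)}$. By the Cauchy--Schwarz inequality,
\[
\int_{r_j}^{s_j}\Big(\int_{|\zeta-a_j|=r}|g|\,|d\zeta|\Big)^2\frac{dr}r\le2\pi\int_{B_j}|g|^2\le C\kappa^{-2}4^{j(p-2)}.
\]
Since $\log(s_j/r_j)=4^{jp}\kappa^{-4}$, some circle $\sigma_j\subset B_j$ centred at $a_j$ satisfies $\int_{\sigma_j}|g|\,|d\zeta|\le C\kappa4^{-j}$. Replace the contour defining $g_1$ by $\sigma_2,\dots,\sigma_k$ and $\Gamma_k$, and let $k\to\infty$. By \eqref{eq:circles}, $|g_1|\le C\kappa$ outside $U$.

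Since $\sup W\le\kappa\eta^{-3}\le C\kappa^{-2}$ and $\int|F|^{p-2}W\le C$, it follows that
\[
\int_{\D_L\setminus U}|F|^{p-2}|g_0|^2W_0^2\le2+2\int_{\D_L\setminus U}|F|^{p-2}|g_1|^2W^2\le C .
\]

Write $g_0=\sum c_k\zeta^k$. On the disc $|\zeta|<\eta$, the weight $|F|^{p-2}W_0^2$ is comparable to $\eta^{-4}$, so $|c_0|+|c_1|\le C$. On the annulus $\gamma L/4<|\zeta|<\gamma L/2$ it is comparable to $\kappa^2L^{p-8}$, so
\[
|c_k|^2\le C\kappa^{-2}L^{6-p}(\gamma L/4)^{-2k}.
\]
Summing over $k\ge2$, we get $|g(x_*)|^2\le C+C\kappa^{-2}L^{2-p}$. As $\kappa^{-2}L^{2-p}\asymp L^p$, this gives
\begin{equation}\label{eq:muup}
\mu(x_*)\le C\kappa^{-2}L^{2-p}.
\end{equation}

\emph{Step 3: conclusion.} By \eqref{eq:mulow} and \eqref{eq:muup},
\[
\inf_j\frac{\Lambda_p((x_j,0);(0,1))}{\Lambda_p((x_*,0);(0,1))}\ge\frac{c\,L^{p-2}}{L^{p-4}+\log L}.
\]
The right side exceeds $2$ for large $L$, while $x_j\to x_*$. By Corollary \ref{cor:crit}, $K_p\notin C^2(\Omega)$. \qed

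\end{document}
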